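\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\rg}{range}

\title{Noncrossing Steiner Forests and Paths\\ Below the Price of Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points of $k$ colors in the plane, the \emph{minimum noncrossing Steiner forest} problem asks for $k$ disjoint trees of least total length, each connecting the points of one color. The best published approximation ratios are $k+\varepsilon$ and $O(\sqrt n\log k)$, due to Bereg et al.\ (2015). With two points per color this is the problem of \emph{shortest disjoint paths in the plane}, for which Chan et al.\ (2013) obtained the ratio $O(\sqrt k\log k)$. These algorithms are analyzed against networks that may cross, and no such analysis can improve the exponents.

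We improve both exponents of $k$. We give deterministic polynomial-time algorithms with ratio $O(\sqrt k\,\log^2 k\,\log n)$ for noncrossing forests and tours, and with ratio $O(k^{1/3}\log^{7/3}k)$ for disjoint paths. The algorithms order the colors by repeatedly splitting them so that few cells of a shifted quadtree become bichromatic. The analysis rests on a separator theorem for disjoint curves.
\end{abstract}

\section{Introduction}

Connecting points by a short network is a basic task in geometric optimization. For a single network in the plane, both the Steiner tree problem and the traveling salesman problem have approximation schemes~\cite{Arora,Mitchell}. Much less is known when several networks have to share the plane, as do the nets on one layer of a circuit or the clusters in a map-like drawing.

Let $P_1,\dots,P_k$ be pairwise disjoint nonempty sets of points, called \emph{terminals}, with $n$ terminals in total. We call $j$ the \emph{color} of the terminals in $P_j$. A \emph{noncrossing Steiner forest} consists of pairwise disjoint polygonal trees $T_1,\dots,T_k$ with $P_j\subseteq T_j$. Let $\OPT$ be the infimum of the total length of such a forest, and let MinNSF denote the problem of minimizing this length. If every color has two terminals, then the trees may be taken to be paths, and we speak of the \emph{disjoint paths} problem. In the \emph{tour} version, the trees are replaced by disjoint simple closed curves.

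The natural lower bound on $\OPT$ is the total length of $k$ minimum Steiner trees that ignore each other. We call the largest ratio between $\OPT$ and this bound the \emph{price of planarity}. It is $\Omega(\sqrt k)$ for disjoint paths~\cite{Liebling,Chan}, and Proposition~\ref{prop:price} shows that it is $\Omega(k)$ for forests. The known approximation ratios match these values up to a logarithmic factor. Whether they can be improved by a polynomial factor has remained open; for paths, the request for a better ratio goes back to Chan et al.~\cite{Chan}. We show that they can.

\subsection{Related work}

Liebling et al.~\cite{Liebling} studied disjoint paths in the plane and proposed routing all paths side by side along a tour of the terminals. The problem is NP-hard~\cite{Bastert}. Chan et al.~\cite{Chan} obtained the ratio $O(\sqrt k\log k)$ by choosing the tour so that the two terminals of a pair tend to be close along it.

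For MinNSF, Efrat et al.~\cite{Efrat} gave a $1.21k$-approximation. Bereg et al.~\cite{Bereg} obtained the ratios $k+\varepsilon$ and $O(\sqrt n\log k)$, an approximation scheme for two colors, and the ratio $5/3+\varepsilon$ for three. For tours, an approximation scheme for two colors appears in~\cite{Dross} and the ratio $5/3+\varepsilon$ for three colors in~\cite{Baligacs}. In July 2026, Bauer and Haunert~\cite{Bauer} obtained the ratio $k+\varepsilon$ for $k$ tours.

Our starting point is the algorithm of Akitaya et al.~\cite{Akitaya} for a different problem, the minimum plane bichromatic spanning tree. They work in Arora's randomly shifted quadtree~\cite{Arora}, add edges only in cells that contain both colors, and charge these edges level by level to the places where an optimal solution meets the grid. We turn this accounting into an objective function. Suppose that our $k$ colors are divided into a red side and a blue side. A curve that separates the sides must visit every bichromatic cell, so the total side length of these cells is at most a logarithmic factor more than the length of the curve. This total is also a hypergraph cut function of the division. We can therefore search for a good division by linear programming.

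\subsection{Separators}

Planar graphs have small balanced separators~\cite{LT}, which can be chosen to be cycles when the faces are small~\cite{Miller,GM}. Approximation algorithms for the crossing number exploit this as follows~\cite{BL,LR,EGS}: the unknown optimal drawing certifies that small separators exist, and the algorithm builds a new drawing from approximate ones. We follow the same plan. Our separator has two costs, its Euclidean length and the number of colors that it cuts. The cut colors must then be drawn without any crossing, which calls for a separate construction. To find separators we use a spreading relaxation in the style of Even et al.~\cite{ENRS} and the rounding of C\u{a}linescu, Karloff, and Rabani~\cite{CKR}.

\subsection{Our contributions}

Section~\ref{sec:alg} gives an $O(\sqrt k\log^2k\log n)$-approximation for MinNSF and for tours, and an $O(k^{1/3}\log^{7/3}k)$-approximation for disjoint paths. The first ratio is $o(k)$ whenever $\log n=o(\sqrt k/\log^2k)$. For larger $n$ it does not improve on $k+\varepsilon$.

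Section~\ref{sec:sep} proves the separator theorem behind both results and uses it to bound the price of planarity. Section~\ref{sec:open} lists the remaining questions.

\section{Approximation Algorithm for MinNSF}\label{sec:alg}

We describe the algorithm with random choices and remove them in Section~\ref{sec:derand}. We assume that the coordinates are rational, that $k\ge2$, and that some color has at least two terminals.

\begin{theorem}\label{thm:forest}
There is a deterministic polynomial-time algorithm that, given $n$ terminals of $k$ colors, returns a noncrossing Steiner forest of length $O(\sqrt k\,\log^2k\,\log n)\cdot\OPT$. The same ratio can be achieved for noncrossing tours.
\end{theorem}

\begin{theorem}\label{thm:paths}
If every color has at most $t\le2\sqrt k$ terminals, then the ratio $O((tk)^{1/3}\log^{7/3}k)$ can be achieved in deterministic polynomial time. In particular, the disjoint paths problem has an $O(k^{1/3}\log^{7/3}k)$-approximation.
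\end{theorem}

\subsection{Preliminaries for the algorithm}

An \emph{arc} is a simple polygonal path, possibly a single point. Walking closely around a tree gives an arc through its terminals of about twice the length. Hence there are pairwise disjoint arcs $\gamma_j^*\supseteq P_j$ of total length at most $3\,\OPT$. We fix them for the analysis and write $\ell(S)=\sum_{j\in S}\len(\gamma^*_j)$ for a set $S$ of colors. Our algorithms also return arcs.

Let $L_j$ be the length of a minimum spanning tree of $P_j$ in the $\ell_1$ metric, and let $L=\sum_jL_j$. Then $0<L\le3\sqrt2\,\OPT$.

Put $D=\lceil3\log_2n\rceil+2$ and $\sigma_i=4L/2^i$ for $i=0,\dots,D$, so that $\sigma_D\le L/n^3$. For a \emph{shift} $a\in[0,4L)$, the grid of level $i$ consists of the horizontal and vertical lines with coordinates in $a+\sigma_i\mathbb Z$. Its squares are the \emph{cells} of level $i$, and $\sigma(Q)$ denotes the side length of a cell $Q$. We use only shifts for which no terminal lies on a grid line.

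\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] A connected union of segments of total length $b$ comes within distance $\sigma_i$ of $O(b/\sigma_i+1)$ cells of level $i$.
\item[(b)] For a set $X$ of colors, the cells of side at most $s$ that contain a terminal of $X$ have total side length $O(DL+s|X|)$.
\item[(c)] Let $N_X(Q_0)$ be the total side length of the cells $Q\subseteq Q_0$ that contain a terminal of $X$, and let $n_X$ be the number of terminals of $X$. Then
\[
N_X(Q_0)=O\big(\sigma(Q_0)\sqrt{n_X}\big)\qquad\text{and}\qquad N_X(Q_0)=O\big(DL+\sigma(Q_0)\sqrt{|X|}\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), traverse the set by a walk of length $2b$ and cut the walk into pieces of length at most $\sigma_i$. By (a), the terminals of $X$ occupy $O(L/\sigma_i+|X|)$ cells of level $i$, and summing over the levels gives (b). They also occupy at most $n_X$ cells of each level, and $Q_0$ has only $4^h$ subcells $h$ levels below it. Now (c) follows from $\sum_{h\ge0}2^{-h}\min\{4^h,m\}=O(\sqrt m)$.
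\end{proof}

To make room for drawing, shrink every cell $Q$ to a concentric \emph{box} $[Q]$. The amounts are tiny and increase with the level. Thus $[Q]$ contains all terminals of $Q$ in its interior, and the boxes of the four children of $Q$ are disjoint and lie in the interior of $[Q]$. The midpoints of the left and right sides of a box are its \emph{ports}.

Fix a cell $R$, call its subcells of some fixed level \emph{leaves}, and consider only the cells from $R$ down to the leaves. Suppose that some terminals in $R$ carry \emph{labels} from a finite ordered set. The \emph{range} of a cell $Q$, written $\rg(Q)$, is the set of all labels from the smallest to the largest one that occurs in $Q$; it is empty if none occurs. Suppose also that every leaf $Q$ with a labeled terminal has a \emph{spine}. This is an arc from the left port to the right port that is otherwise interior to $[Q]$ and passes through the labeled terminals of $Q$. Let $w(Q)=\sigma(Q)$, plus the length of the spine if $Q$ has one.

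The next lemma refines the side-by-side routing of~\cite{Liebling,Chan}: an arc bypasses every cell whose range does not contain its label.

\begin{lemma}\label{lem:lanes}
In this setting, if $R$ contains a labeled terminal, one can draw pairwise disjoint arcs $\alpha_j$, one for each label $j$, with the following properties.
\begin{enumerate}
\item[(a)] The arc $\alpha_j$ passes through all terminals with label $j$. It runs from the left side of $[R]$ to the right side and is otherwise interior to $[R]$. On both sides, the endpoints appear from bottom to top in the order of the labels.
\item[(b)] $\len(\alpha_j)=O\big(w(R)+\sum_{Q:\,j\in\rg(Q)}w(Q)\big)$.
\item[(c)] If all terminals with label $j$ lie in the cell $Q_0$, then the subarc of $\alpha_j$ between the first and the last of them has length $O\big(\sum_{Q\subseteq Q_0:\,j\in\rg(Q)}w(Q)\big)$.
\item[(d)] Inside the box of a leaf, the arcs stay arbitrarily close to the spine or to the boundary of the box.
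\end{enumerate}
\end{lemma}
\begin{proof}
For each cell $Q$ with nonempty range we define a plane graph $G(Q)$, directed from the left port to the right port. For a leaf it is the spine. Otherwise, take the children in the order upper left, upper right, lower left, lower right, and join them in series by five disjoint \emph{connectors}. These lead from the left port of $Q$ to the left port of the first child, from the right port of each child to the left port of the next, and from the right port of the last child to the right port of $Q$. The middle connector runs through the horizontal gap between the children, and the other four are segments. Between the two ports of each child $Q'$ we add the upper half of the boundary of $[Q']$, the lower half, and $G(Q')$ if it is defined.

The walk of label $j$ in $G(R)$ follows the connectors. At the left port of a cell $Q'$ it enters $G(Q')$ if $j\in\rg(Q')$. It takes the lower half of the boundary if $\rg(Q')$ is nonempty and $j$ is below it, and the upper half in the remaining cases. The walk spends $O(w(Q))$ on each cell $Q$ that it enters, not counting the subcells that it enters. It enters every cell that contains a terminal with label $j$, and it enters no cell twice.

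Replace each edge by a thin strip. In the strip, draw the walks as parallel strands whose labels increase from right to left, as seen in the direction of travel. At a port, the lower half of the boundary, the inner edge, and the upper half appear in this order from right to left, and they carry three consecutive intervals of labels in increasing order. So the strands can be joined to those of the connector without crossings. At a terminal with label $j$, position the strands so that strand $j$ passes through it. For sufficiently thin strips, (a)--(d) follow.
\end{proof}

We call the subarc in (c) the \emph{trimmed} arc. When the leaves have level $D$, we use the spine that visits the terminals in lexicographic order. These spines have total length $O(n\sigma_D)=O(L/n^2)$. In our final drawings each of them is followed by $O(k^2)$ strands, so they contribute $O(L)$ in total. We therefore leave them out of the calculations and take $w(Q)=\sigma(Q)$ at level $D$.

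The last tool is proved in Section~\ref{sec:connected}.

\begin{theorem}\label{thm:sep}
Let $S$ be a set of at least two colors whose terminals lie in an axis-parallel square of side $s$ and can be connected by disjoint arcs, one per color, of total length $\ell$. For all $\mu,\eta>0$ there are a partition $S=A\cup B\cup Y$, a connected union of segments $\Gamma$, and a number $b=O(s+\sqrt{\mu\ell})$ such that
\[
|A|,|B|\le\tfrac23|S|,\qquad |Y|\le b/\mu,\qquad \len(\Gamma)\le b,
\]
and every segment from a terminal of $A$ to a terminal of $B$ comes within distance $\eta$ of $\Gamma$. The hidden constant is absolute.
\end{theorem}

\subsection{The algorithm}\label{sec:algorithm}

The algorithm puts most colors in a linear order and \emph{defers} the others, which it draws last. It has a parameter $\tau\in[L/(Dk),\,DL]$, the price of deferring a color. For Theorem~\ref{thm:forest} we take $\tau=DL$.

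\paragraph{Step 1: Shifting.}
Let $s$ be the smallest $\sigma_i$ that is at least $\sqrt{\tau L/(Dk)}$. Since $\sigma_D\le L/(Dk)$ and $\tau\le DL$, it exists and satisfies
\begin{equation}\label{eq:s}
\sqrt{\tau L/(Dk)}\le s\le2\sqrt{\tau L/(Dk)}\le 2L/\sqrt k.
\end{equation}
We call the cells of side $s$ \emph{zones}. A color is \emph{long} if its terminals do not lie in a single zone. A shift is \emph{good} if
\begin{enumerate}
\item[(i)] every $P_j$ lies in a single cell of level $0$;
\item[(ii)] $W:=\sum_j\sigma(Q_j)\le12DL$, where $Q_j$ is the smallest cell that contains $P_j$; and
\item[(iii)] at most $4L/s$ colors are long.
\end{enumerate}
Choose uniformly random shifts until a good one is found. Defer all long colors.

\paragraph{Step 2: Ordering.}
In each zone $Z$, start with the set $S$ of colors that lie in $Z$. If $|S|\ge2$, \emph{split} $S$ into three sets $A,B,Y$ as described below. Defer the colors in $Y$, order $A$ and $B$ recursively, and put $A$ before $B$.

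A cell is \emph{bichromatic} for the split if it contains a terminal of $A$ and a terminal of $B$. Let $\cut(A,B)$ be the total side length of the bichromatic cells. We aim to minimize
\[
\cut(A,B)+\lambda|Y|,\qquad\text{where }\lambda=\tau/|S|.
\]
Form the bipartite graph whose vertices are the colors in $S$ and the cells $Q\subseteq Z$ that contain a terminal of $S$. A color is adjacent to the cells that contain one of its terminals. A color has cost $\lambda$, and a cell has cost $\sigma(Q)$. Given numbers $y_v\ge0$ on the vertices, let $\dist(u,v)$ be the least sum of $y$ over the vertices of a path from $u$ to $v$, including both ends. Solve the linear program
\begin{equation}\label{eq:lp}
\text{minimize }\sum_v\mathrm{cost}(v)\,y_v\quad\text{subject to}\quad\sum_{v\in S}\min\{1,\dist(u,v)\}\ge\frac{|S|}3\ \text{ for all }u\in S.
\end{equation}
With auxiliary variables for the truncated distances, it has polynomial size.

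Choose a uniformly random radius $\rho\in[0,1/6)$ and a uniformly random permutation of $S$. A color $u$ \emph{reaches} a vertex $v$ if $\dist(u,v)-y_v\le\rho$; in particular, every color reaches itself. For each vertex $v$ that is reached, let $u$ be the first color in the permutation that reaches it. If $\dist(u,v)\le\rho$, then $v$ \emph{joins} $u$. Otherwise $v$ is \emph{deleted}.

Let $Y$ be the set of deleted colors, and divide the other colors into classes according to the color that they join. If some class has at least $|S|/5$ colors, let $A$ be this class. Otherwise add classes to $A$ until $|A|\ge|S|/5$ or none is left. The remaining classes form $B$.

At the end of Step 2, let $X$ be the set of all deferred colors. The other colors are \emph{kept}. Their terminals are called kept or deferred accordingly.

\paragraph{Step 3: Drawing inside the zones.}
Let $Z$ be a zone with $k_Z$ kept colors, numbered $1,\dots,k_Z$ in the order of Step 2. For a cell $Q\subseteq Z$, let $I(Q)$ be the interval from the first to the last kept color that has a terminal in $Q$; it may be empty. Label each kept terminal by the number of its color. If $Z$ has kept terminals but no deferred terminal, apply Lemma~\ref{lem:lanes} to $Z$ with leaves of level $D$, and trim the arcs.

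Suppose that $Z$ has a deferred terminal. We then also draw one extra arc $\beta_Z$ through all deferred terminals in $Z$. Let $r_Z\ge1$ be the number of deferred colors that are long or lie in $Z$. Choose a uniformly random offset $u\in\{0,\dots,r_Z-1\}$ and add the \emph{auxiliary labels}
\[
u+\tfrac12+i\,r_Z\qquad\text{for } i=0,1,\dots,2\lceil k_Z/r_Z\rceil .
\]
Their number is odd, and each kept color has an auxiliary label above it at distance at most $r_Z$. For a deferred terminal $p\in Z$, let $Q(p)$ be the smallest cell that contains both $p$ and a kept terminal of $Z$. Give $p$ the first auxiliary label above $\min I(Q(p))$. If $k_Z=0$, give it the only label there is.

Apply Lemma~\ref{lem:lanes} to $Z$ with leaves of level $D$, using a box slightly smaller than $[Z]$ for the root. Trim the arcs of the kept colors, so that they no longer touch the sides of this box. Then link the auxiliary arcs in series: the first to the second along the right side, the second to the third along the left side, and so on. The result starts on the left side and ends on the right side. Extend it by two segments to the ports of $[Z]$ and call it $\beta_Z$. It is a spine for the deferred terminals of $Z$, and it is disjoint from the arcs of the kept colors.

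\paragraph{Step 4: Drawing the deferred colors.}
In each cell of level $0$ that contains a deferred terminal, apply Lemma~\ref{lem:lanes} once more. This time the leaves are the zones, the spines are the arcs $\beta_Z$, and only the deferred terminals are labeled, by their colors in any order. Trim the arcs.

The arcs of the kept colors are at positive distance from the spines $\beta_Z$ and from the boundaries of the boxes $[Z]$. By Lemma~\ref{lem:lanes}(d), the new arcs avoid them. We thus have $k$ disjoint arcs, and by (i) the arc of color $j$ contains all of $P_j$.

\subsection{Weight analysis}

\begin{lemma}\label{lem:shift}
A uniformly random shift is good with probability at least $1/4$.
\end{lemma}
\begin{proof}
The width and the height of the bounding box of $P_j$ sum to at most $L_j$. So the grid of level $i$ separates $P_j$ with probability at most $L_j/\sigma_i$. Hence (i) fails with probability at most $L/\sigma_0=1/4$, and by Markov's inequality so does (iii). Let $W'$ be $k\sigma_D$ plus the sum of $2\sigma_i$ over all pairs $(j,i)$ with $i\ge1$ such that the grid of level $i$ separates $P_j$. Then $\mathbb E[W']\le(2D+1)L$, so $W'>12DL$ with probability at most $1/4$. If (i) holds, then $W\le W'$.
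\end{proof}

\begin{lemma}\label{lem:split}
Every split in Step 2 satisfies $|A|,|B|\le\frac45|S|$ and
\[
\mathbb E\big[\cut(A,B)+\lambda|Y|\big]=O(\log k)\cdot\big(Ds+\sqrt{D\lambda\,\ell(S)}\big).
\]
\end{lemma}
\begin{proof}
We first bound the value of \eqref{eq:lp}. Apply Theorem~\ref{thm:sep} to the arcs $\gamma^*_j$, $j\in S$, with $\mu=\lambda/D$ and $\eta=\sigma_D$. Let $A^*,B^*,Y^*,\Gamma,b$ be the result. Cells are convex, so every cell that is bichromatic for $(A^*,B^*)$ comes within distance $\sigma_D$ of $\Gamma$. By Lemma~\ref{lem:count}(a), those of level $i$ have total side length $O(b+\sigma_i)$. Therefore
\[
\cut(A^*,B^*)+\lambda|Y^*|=O(Db+s)=O\big(Ds+\sqrt{D\lambda\,\ell(S)}\big).
\]
Set $y=1$ on $Y^*$ and on the bichromatic cells, and $y=0$ elsewhere. A color in $A^*$ is then at distance at least $1$ from all colors outside $A^*$, and likewise for $B^*$. A color in $Y^*$ is at distance at least $1$ from all colors. Hence $y$ is feasible.

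Now let $y$ be an optimal solution. If a fraction $f$ of the colors is within distance $1/6$ of a color $u$, then $f/6+(1-f)\ge1/3$, and so $f\le4/5$. Thus each class has at most $\frac45|S|$ colors, and the rule for combining the classes gives $|A|,|B|\le\frac45|S|$.

Suppose that a vertex $v$ joins $u$, and let $v'$ be a neighbor of $v$. Then $\dist(u,v')-y_{v'}\le\dist(u,v)\le\rho$, so $u$ reaches $v'$. If $v'$ is not deleted, it joins some color $u'$, which by the same argument reaches $v$. Neither of $u,u'$ can precede the other, so $u=u'$. It follows that every bichromatic cell is deleted. Hence $\cut(A,B)+\lambda|Y|$ is at most the cost of the deleted vertices.

Finally, fix a vertex $v$ and list the colors as $u_1,u_2,\dots$ by increasing distance from $v$. The color $u_i$ causes the deletion of $v$ only if $\dist(u_i,v)-y_v\le\rho<\dist(u_i,v)$, which has probability at most $6y_v$. In that case $u_1,\dots,u_{i-1}$ also reach $v$, so $u_i$ must precede all of them, which has probability $1/i$. Thus $v$ is deleted with probability $O(y_v\log k)$.
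\end{proof}

From now on we assume that every split meets the bound of Lemma~\ref{lem:split} and that every offset in Step 3 is at least as good as a random one. Section~\ref{sec:derand} shows how to ensure this. We measure the order found in Step 2 by
\[
\Phi_Z=\sum_{Q\subseteq Z}\sigma(Q)\,|I(Q)|\qquad\text{and}\qquad\Phi=\sum_Z\Phi_Z .
\]

\begin{lemma}\label{lem:order}
$\Phi+\tau|X|=O\big(\log^2k\cdot\sqrt{D\tau k\cdot\OPT}+DL\big)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count}(b), the cells with $|I(Q)|=1$ contribute $O(DL+ks)$ to $\Phi$. Suppose that $|I(Q)|\ge2$, and consider the split of a set $S$ that separates the first and the last color of $I(Q)$. The cell $Q$ is bichromatic for this split. Also $I(Q)\subseteq S$, because the kept colors of $S$ are consecutive. So $Q$ contributes at most $|S|\,\sigma(Q)$. Using (iii) for the long colors, we obtain
\[
\Phi+\tau|X|\le O(DL+ks)+\frac{4\tau L}{s}+\sum_{\text{splits}}|S|\,\big(\cut(A,B)+\lambda|Y|\big).
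\]
By Lemma~\ref{lem:split}, the term of a set $S$ is $O(\log k)\cdot\big(Ds|S|+\sqrt{D\tau|S|\,\ell(S)}\big)$. The sets at one depth of the recursion, over all zones, are pairwise disjoint. By the Cauchy--Schwarz inequality, their terms sum to $O(\log k)\cdot\big(Dsk+\sqrt{D\tau k\cdot\OPT}\big)$. There are $O(\log k)$ depths. By \eqref{eq:s}, both $Dsk$ and $\tau L/s$ are $O(\sqrt{D\tau kL})$, and $L=O(\OPT)$.
\end{proof}

\begin{lemma}\label{lem:draw}
The arcs drawn in Steps 3 and 4 have total length $O\big(\Phi+(|X|+1)\,DL\big)$.
\end{lemma}
\begin{proof}
In a zone without deferred terminals, the arcs have total length $O(\Phi_Z)$ by Lemma~\ref{lem:lanes}(c). Consider a zone $Z$ with deferred terminals, and write $r=r_Z$ and $H_Z=N_X(Z)$. There are three kinds of cells $Q\subseteq Z$ with nonempty range.
\begin{enumerate}
\item[(1)] $Q$ has only kept terminals. Its range contains $|I(Q)|$ kept colors. Each half-integer between $1$ and $k_Z$ is an auxiliary label for exactly one offset, so the range contains at most $|I(Q)|/r$ auxiliary labels in expectation.
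\item[(2)] $Q$ has only deferred terminals. They all have the same cell $Q(p)$, or else $k_Z=0$. Either way, the range is a single auxiliary label.
\item[(3)] $Q$ has both. Then $Q(p)\subseteq Q$ for every deferred terminal $p\in Q$, so the range lies between $\min I(Q)$ and $\max I(Q)+r$. It contains at most $|I(Q)|+r$ kept colors and at most $|I(Q)|/r+2$ auxiliary labels.
\end{enumerate}
By Lemma~\ref{lem:lanes}(c), the trimmed arcs in $Z$ have total length $O(\Phi_Z+rH_Z)$. There are $O(k_Z/r+1)$ auxiliary arcs, and we have $\Phi_Z\ge sk_Z$ and $H_Z\ge s$. So Lemma~\ref{lem:lanes}(b) gives
\[
s+\len(\beta_Z)=O(\Phi_Z/r+H_Z).
\]

In Step 4, a deferred color that lies in a zone $Z$ gets an arc of length $O(s+\len(\beta_Z))$. A long color $j$ pays at most this much for each zone with deferred terminals, and $O(N_X(Q_j))$ for the larger cells. Hence a zone $Z$ is paid for by at most $r_Z$ colors. Including the $O(L)$ for the spines of level $D$, the total length of all arcs is
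\[
O\Big(L+\Phi+\sum_Zr_ZH_Z+\sum_{j\text{ long}}N_X(Q_j)\Big).
\]
Let $x=|X|$. By Lemma~\ref{lem:count}(c) and (ii), the last sum is $O(xDL+W\sqrt x)=O(xDL)$.

For the first sum, recall that $r_Z$ counts the deferred colors in $Z$ and the long colors. By Lemma~\ref{lem:count}(c) and \eqref{eq:s}, we have $H_Z=O(DL+s\sqrt k)=O(DL)$. So the deferred colors that are not long contribute $O(xDL)$. By Lemma~\ref{lem:count}(b), $\sum_ZH_Z=O(DL+sx)$. There are at most $\min\{x,4L/s\}$ long colors, so they contribute $O(xDL+xL)$.
\end{proof}

With $\tau=DL$, Lemmas~\ref{lem:order} and~\ref{lem:draw} bound the length of the output by
\[
O\big(D\log^2k\cdot\sqrt{kL\cdot\OPT}+DL\big)=O\big(\sqrt k\,\log^2k\,\log n\big)\cdot\OPT .
\]

\subsection{Derandomization}\label{sec:derand}

A cell of level $0$ has $O(4^D)=n^{O(1)}$ subcells, and only $k$ cells of level $0$ can contain terminals. The required shrinking and the widths of the strips can be specified with polynomially many bits. So all steps take polynomial time.

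The distribution of the terminals among the cells changes only when the shift moves a grid line across a terminal. This happens for $O(n2^D)$ values of $a$. We try one shift between any two consecutive such values, and by Lemma~\ref{lem:shift} one of them is good. In Step 3 we try all offsets and keep the one that gives the least value of $\sum_Q\sigma(Q)$ times the number of auxiliary labels in $\rg(Q)$.

In Step 2 only polynomially many radii behave differently, and we try them all. For each radius we build the permutation by the method of conditional expectations, applied to the cost of the deleted vertices. The conditional probabilities are easy to compute. Given a prefix of the permutation, the fate of a vertex that the prefix reaches is fixed. For any other vertex, the first color to reach it is uniformly distributed among the colors that reach it. This proves Theorem~\ref{thm:forest} for forests.

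\subsection{Generalization to tours and paths}

An arc can be closed to a simple closed curve by returning closely alongside it, which roughly doubles its length. Conversely, deleting a small piece from each curve of a noncrossing family of tours leaves a noncrossing Steiner forest. This gives the statement of Theorem~\ref{thm:forest} on tours.

When the colors have few terminals, a simpler drawing gives a better bound.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Here $n\le2k^{3/2}$, so $D=O(\log k)$. Put $\kappa=(Dtk)^{1/3}$. The number $tL/\kappa$ lies in $[L/(Dk),DL]$, and we run Steps 1 and 2 with a rational $\tau$ in this interval that is within a factor $2$ of it. Then $D\tau k=\Theta(\kappa^2L)$, and Lemma~\ref{lem:order} gives
\[
\Phi=O(\kappa\log^2k)\cdot\OPT\qquad\text{and}\qquad n_X\le t|X|=O\big(\kappa^2\log^2k\,\sqrt{\OPT/L}\big).
\]
Replace Steps 3 and 4 by the following. In each cell of level $0$, list the kept colors zone by zone, each zone in the order of Step 2, and list the deferred colors after them. Label every terminal by its color, apply Lemma~\ref{lem:lanes} with leaves of level $D$, and trim the arcs.

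Consider a cell $Q\subseteq Q_j$ with $j\in\rg(Q)$ that has no deferred terminal. Then $j$ is kept, $Q$ lies in the zone of $j$, and $j\in I(Q)$. Over all colors $j$, such cells contribute $O(\Phi)$ to the length. The other cells contribute $O(N_X(Q_j))$ to the arc of color $j$. By Lemma~\ref{lem:count}(c) and (ii),
\[
\sum_jN_X(Q_j)=O\big(W\sqrt{n_X}\big)=O\big(DL\cdot\kappa\log k\cdot(\OPT/L)^{1/4}\big)=O(\kappa\log^2k)\cdot\OPT .
\]
The ratio is therefore $O(\kappa\log^2k)=O((tk)^{1/3}\log^{7/3}k)$.
\end{proof}

\section{Separators in Noncrossing Forests}\label{sec:sep}

In this section we prove Theorem~\ref{thm:sep} (Section~\ref{sec:connected}) and then apply it to the price of planarity (Section~\ref{sec:price}).

\subsection{Connected separators}\label{sec:connected}

We need a planar separator that is connected and whose vertices have different costs. The next lemma is a variant of the theorems of Miller~\cite{Miller} and Gazit and Miller~\cite{GM}; we include a proof of the exact form that we use. It relies on the following result of Lipton and Tarjan~\cite{LT}, in the version given by Thorup~\cite{Thorup}. \emph{In a connected planar graph with a rooted spanning tree and nonnegative vertex masses, there are three tree paths starting at the root whose removal leaves components of at most half the total mass.}

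\begin{lemma}\label{lem:planar}
Let $G$ be a triangulation of a square, and let $H$ arise from $G$ by contracting disjoint connected subgraphs. Give the vertices of $H$ costs $c(v)>0$ and nonnegative masses of total $M$. Put $\Delta=\big(\sum_vc(v)^2\big)^{1/2}$. Then $H$ has a connected vertex set $C$ with $c(C)\le11\Delta$ such that every component of $H-C$ has mass at most $M/2$.
\end{lemma}
\begin{proof}
Let $N(K)$ be the set of vertices outside $K$ that have a neighbor in $K$. We first note that if $K$ and its complement are both nonempty and connected in $H$, then $N(K)$ is connected. Indeed, the edges of $G$ between the two corresponding vertex sets form a cycle in the dual of $G$, and this cycle visits the outer face at most once. So these edges can be listed in such a way that consecutive ones share a triangle. The endpoints outside $K$ of consecutive edges are then equal or adjacent.

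Fix a root and a tree of cheapest paths from it. Let $d(v)$ be the cost of the path to $v$, including both ends. For $t\ge0$ put
\[
U_t=\{v:d(v)-c(v)\le t\}\qquad\text{and}\qquad\Lambda_t=\{v\in U_t:t<d(v)\}.
\]
The set $U_t$ is connected and contains the root. For every component $K$ of $H-U_t$, the complement of $K$ is connected, and hence so is $N(K)$. Moreover $N(K)\subseteq\Lambda_t$, because a neighbor $v$ of a vertex $v'\notin U_t$ satisfies $d(v)\ge d(v')-c(v')>t$. Since $\int_0^\infty c(\Lambda_t)\,dt=\Delta^2$, every open subinterval of $[0,\infty)$ of length $\Delta$ contains a value $t$ with $c(\Lambda_t)\le\Delta$.

Call a set \emph{heavy} if its mass exceeds $M/2$. Let $t^*$ be the infimum of the values $t\ge0$ for which $H-U_t$ has no heavy component. Choose $t_1\in(t^*,t^*+\Delta)$ with $c(\Lambda_{t_1})\le\Delta$, and call the components of $H-U_{t_1}$ \emph{holes}. No hole is heavy. If $t^*\ge\Delta$, choose $t_0\in(t^*-\Delta,t^*)$ with $c(\Lambda_{t_0})\le\Delta$, and let $K_0$ be the heavy component of $H-U_{t_0}$. Otherwise put $t_0=0$ and let $K_0$ be the whole vertex set. In both cases $t_1-t_0\le2\Delta$, and each hole is contained in $K_0$ or disjoint from it.

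Contract each hole to a vertex that carries its mass. Attach these vertices as leaves to the tree of cheapest paths on $U_{t_1}$, and take the three paths given by the result above. Let $C$ consist of $N(K_0)$, the vertices of the three paths in $K_0\cap U_{t_1}$, and the sets $N(K)$ for the holes $K\subseteq K_0$ at which these paths end.

The part of each path in $K_0$ is a final segment of the path. If it is nonempty, it starts at the root or next to $N(K_0)$. If it ends at a hole $K$, then the preceding vertex lies in $N(K)$. Hence $C$ is connected. Along a path, the vertices in $K_0\cap U_{t_1}$ cost at most $t_1-t_0+\max_vc(v)\le3\Delta$. The sets $N(K_0)$ and $\bigcup_KN(K)$ cost at most $\Delta$ each. So $c(C)\le11\Delta$.

A component of $H-C$ is either disjoint from $K_0$, and then it is not heavy, or contained in $K_0$. In the second case, if it meets a hole at which one of the paths ends, then it lies inside that hole. Otherwise its image under the contraction is connected and avoids the three paths. In neither case is it heavy.
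\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We may assume that the arcs lie in the interior of the concentric square of side $2s$. To see this, apply to each coordinate a strictly increasing piecewise linear map that has slopes at most $1$, fixes the original square, and is sufficiently flat outside it. The arcs remain disjoint and do not get longer.

An arc of length at most $\mu$ is \emph{short} and forms a single \emph{piece}. Cut every other arc into pieces with lengths in $[\mu/2,\mu]$. Overlay the arcs with a grid of small mesh $h$ that tiles the larger square. Make vertices of all terminals, bends, endpoints of pieces, grid points, and intersections with grid lines. Complete the overlay to a triangulation $G$ without adding vertices. Every edge has length less than $2h$. As $h\to0$ with the arcs fixed, $G$ has $4s^2/h^2+O(1/h)$ vertices.

Obtain $H$ by contracting the vertices of each piece, where the common endpoint of two consecutive pieces goes to the earlier one. A contracted piece has cost equal to its length plus $2h$. Every other vertex has cost $2h$. For small $h$,
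\[
\Delta^2=\sum_vc(v)^2\le2\mu\ell+33s^2 .
\]
Each color puts one unit of mass on one piece of its arc. Let $C$ be the set given by Lemma~\ref{lem:planar}, and put $b=22\Delta$.

Let $\Gamma$ consist of the vertices and contracted paths that belong to $C$, together with one edge of $G$ for each edge of a spanning tree of $C$. It is connected and has length at most $c(C)\le b$. Let $Y$ be the set of colors whose arc is not short and has a piece in $C$. Then $|Y|\le2c(C)/\mu\le b/\mu$.

Divide the other colors into classes. A color whose short arc belongs to $C$ forms a class by itself. Each remaining arc lies in one component of $H-C$, and we group these colors by component. Every class has at most $|S|/2$ colors. If some class has at least $|S|/3$ colors, let $A$ be this class. Otherwise add classes to $A$ until $|A|\ge|S|/3$ or none is left. Let $B$ consist of the remaining classes. Then $|A|,|B|\le\frac23|S|$.

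Let $p$ be a terminal of $A$ and $q$ a terminal of $B$. Either one of them lies on $\Gamma$, or they belong to different components of $H-C$. So every path from $p$ to $q$ in $G$ meets $\Gamma$. The triangles that meet the segment $pq$ contain such a path, and they lie within distance $2h$ of the segment. It remains to take $h\le\eta/2$.
\end{proof}

\subsection{The price of planarity}\label{sec:price}

The lower bound for disjoint paths in~\cite{Liebling} comes from expander graphs. Replacing each terminal by a row of terminals gives a larger gap for forests. It shows that no analysis that compares the output only with the minimum Steiner trees can yield a ratio $o(k)$, even when $n$ is polynomial in $k$.

\begin{proposition}\label{prop:price}
For every sufficiently large $k$ there is an instance with $k$ colors and $2k^2$ terminals in which the minimum Steiner trees have total length $O(k^2)$, while $\OPT=\Omega(k^3)$.
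\end{proposition}
\begin{proof}
Say that $A\subseteq\{1,\dots,k\}$ has a \emph{change} at $i<k$ if exactly one of $i$ and $i+1$ is in $A$. Fix a constant $\delta\in(0,1/12]$ so small that, for large $k$, at most $2^{k/4}$ sets have at most $3\delta k$ changes. A random permutation $\pi$ maps a given set of size between $k/4$ and $2k/3$ onto another given set with probability at most $2^{-3k/4}$. By the union bound, there is a permutation $\pi$ such that for every set $A$ of such a size, $A$ or $\pi(A)$ has more than $3\delta k$ changes.

Let $P_j$ consist of the points $(i,j)$ and $(k+i,\pi(j))$ for $i=1,\dots,k$. The terminals form two $k\times k$ grids, and each color occupies one row of each. Every color can be connected with length $O(k)$.

Apply Theorem~\ref{thm:sep} to the arcs $\gamma_j^*$ with $s=2k$, $\mu=k$, and $\eta=1/4$. Then $b=O(k+\sqrt{k\cdot\OPT})$, so it suffices to show that $b=\Omega(k^2)$. If $|Y|>\delta k$, this follows from $|Y|\le b/k$. Otherwise $k/4\le|A|\le2k/3$. In one of the two grids there are then more than $3\delta k$ pairs of consecutive rows with exactly one row in $A$. At most $2\delta k$ of these pairs involve $Y$. So at least $\delta k^2$ vertical unit segments join a terminal of $A$ to a terminal of $B$, and $\Gamma$ comes within distance $1/4$ of each of them. A connected set of length at most $b$ comes this close to only $O(b+1)$ edges of the unit grid.
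\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

We have shown that noncrossing forests, tours, and paths can be approximated within factors that are polynomially smaller than the price of planarity, provided in the first two cases that $n$ is not extremely large in terms of $k$. We do not claim that the exponents $1/2$ and $1/3$ are optimal, and we know of no superconstant hardness of approximation. Is a polylogarithmic ratio possible, at least for disjoint paths?

The factor $\log n$ in Theorem~\ref{thm:forest} comes from the depth of the quadtree. Can it be replaced by a power of $\log k$? This would seem to require a cut function that estimates the length of a shortest separating curve with an error that depends only on the number of colors.

Finally, our arcs must be completely disjoint, so our results do not cover drawings of a connected planar graph at fixed vertex locations. Can separators also improve the ratios of Chan et al.~\cite{Chan} for that problem?

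\end{document}
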